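\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Zp}{\mathbb Z_+}
\newcommand{\T}{\mathbf T}

\title[A lacunary frame]{A Lacunary Frame and the Douglas--Foias problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dan, Guo, and Li recently proved that $H^2(\D^n)$, $n>1$, has distinct
quotient modules that are similar, answering a question of Douglas and
Foias. Their proof rests on the existence of invariant subspaces of
index at least two in the Bergman space. We give a short proof of their
theorem that needs no function theory. Two geometric series show that a
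rescaled orbit of an explicit weighted backward shift $T$ is a frame.
The theorem then follows because $T$ is surjective but not injective.
The same example gives an infinite strictly increasing chain of
submodules with mutually similar quotients, and explicit frame vectors
for a representation of $\Zp^n$ that are not similar.
\end{abstract}
\maketitle

\section{Introduction}

A countable family $\{\xi_i\}$ in a Hilbert space $\K$ is a
\emph{frame} when there are constants $c,C>0$ with
\[
c\|x\|^2\leq\sum_i|\langle x,\xi_i\rangle|^2\leq C\|x\|^2,
\qquad x\in\K.
\]
Given a commuting tuple $\T=(T_1,\dots,T_n)$ of bounded operators on
$\K$, call $\xi$ a \emph{frame vector} if its orbit
$\{\T^\alpha\xi\}_{\alpha\in\Zp^n}$ is a frame. Here
$\Zp=\{0,1,2,\dots\}$ and
$\T^\alpha=T_1^{\alpha_1}\cdots T_n^{\alpha_n}$. Two frame vectors are
\emph{similar} if an invertible operator commuting with $\T$ carries one
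to the other. For $n=1$, Christensen, Hasannasab, and
Philipp~\cite{CHP20} proved that any two frame vectors are similar.
Bailey, Han, Kornelson, Larson, and Liu~\cite{BHKLL26} took up the same
question for general semigroups.

We use the language of Hilbert modules. The tuple $\T$ makes $\K$ a
module over $\C[z_1,\dots,z_n]$. A \emph{module map} is a bounded
operator intertwining two tuples, and two modules are \emph{similar} if
some module map between them is invertible. The Hardy space $H^2(\D^n)$
has orthonormal basis $\{z^\alpha\}$ and carries the tuple
$(M_{z_1},\dots,M_{z_n})$ of coordinate multiplications. Its closed
invariant subspaces are the \emph{submodules}. For a submodule $M$, the
\emph{quotient module} $M^\perp$ carries the operators
$S_j=P_{M^\perp}M_{z_j}|_{M^\perp}$. We write $\sigma_p(M^\perp)$ for
the set of joint eigenvalues of $(S_1,\dots,S_n)$, and $\mathcal Z(M)$
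for the set of common zeros of $M$ in $\D^n$.

If $B:H^2(\D^n)\to\K$ is a surjective module map, then $\ker B$ is a
submodule and
\begin{equation}\label{eq:iso}
(\ker B)^\perp\ \text{is similar to}\ \K.
\end{equation}
Indeed, $B$ maps $(\ker B)^\perp$ bijectively onto $\K$, and
$BS_jf=B(z_jf)=T_jBf$ for $f\in(\ker B)^\perp$.

Douglas and Foias~\cite{DF93} showed that unitarily equivalent quotient
modules of $H^2(\D^n)$ coincide. The Douglas--Foias problem asks whether
similar ones do. Dan, Guo, and Li~\cite[Theorem~2.10]{DGL26} proved that
they need not when $n>1$. They found a submodule $M$ with
$\sigma_p(M^\perp)\setminus\mathcal Z(M)\neq\emptyset$, and showed that
a rank-one perturbation of any such $M$ is a different submodule with a
similar quotient. They deduced that frame vectors need not be
similar~\cite[Theorem~3.8]{DGL26}.

The difficulty lies in finding $M$. The proof in \cite{DGL26} starts
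from an invariant subspace $L$ of the Bergman space $L^2_a(\D)$ whose
index $\dim(L\ominus zL)$ is at least two. Such subspaces were first
obtained from the theory of dual algebras~\cite{ABFP85}. The source
quoted in \cite{DGL26} is Hedenmalm's construction~\cite{Hed93}, which
depends on Seip's work on sampling and interpolation
(see \cite{Sei93}). The constancy of $\dim(L\ominus(z-\lambda)L)$ for
$\lambda\in\D$ is then used to produce eigenvectors in $L^\perp$, and
the example is lifted to the polydisc.

In this note we choose the quotient first. It is a weighted backward
shift $T$, so it is surjective and has a visible kernel.
Lemma~\ref{lem:frame}, which contains the only estimates needed, yields
a surjective module map $A$ from $H^2(\D^n)$ onto the module defined by
$(T,T,0,\dots,0)$. Then $TA$ is another surjective module map with a
strictly larger kernel, and \eqref{eq:iso} answers the Douglas--Foias
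problem. Theorems~\ref{thm:main} and~\ref{thm:frames} contain the full
statements of Theorems~2.10 and~3.8 of \cite{DGL26}. Their proofs use
only basic Hilbert space theory. In particular, a Bergman subspace of
index two is now a by-product; see Example~\ref{ex:Bergman}. The
positive results of \cite{DGL26}, on Parseval frames and complete
Nevanlinna--Pick kernels, are independent of the counterexample and are
not treated here.

Several ingredients have earlier sources. The passage between frames
and module maps appears in \cite{CHP20,BHKLL26,DGL26}. Repeating $T$
twice is the frame counterpart of the diagonal restriction
$H^2(\D^2)\to L^2_a(\D)$ of Rudin~\cite{Rud69}, which was applied to
this problem in \cite{DGL26}. Lacunary series were used by Douglas,
Shapiro, and Shields~\cite{DSS70} as cyclic vectors for the backward
shift. Closer to our purpose, Borichev~\cite{Bor98} and Abakumov and
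Borichev~\cite{AB02} used them to build invariant subspaces of large
index. The last step of Lemma~\ref{lem:frame} is the usual
Paley--Wiener perturbation argument; compare \cite{Chr95}. What is new
here, as far as we know, is the frame of Lemma~\ref{lem:frame} and the
solution of the problem by comparing $A$ with $TA$.

Section~2 constructs the frame and treats quotient modules. Section~3
treats frame vectors.

\section{A weighted backward shift and the Douglas--Foias problem}

From now on, $\K$ has orthonormal basis $e_1,e_2,\dots$, and $T$ is
given by
\[
Te_1=0,\qquad Te_i=\Bigl(\frac{i-1}{i}\Bigr)^{1/4}e_{i-1}
\quad(i\geq2).
\]
The weights lie between $2^{-1/4}$ and $1$. Hence $T$ is bounded and
surjective, and $\ker T^r=\operatorname{span}\{e_1,\dots,e_r\}$. Put
\[
\Lambda=\{100,100^2,100^3,\dots\},\qquad
u=\sum_{m\in\Lambda}m^{-1/2}e_m\in\K.
\]

\begin{lemma}\label{lem:frame}
The family $\{\sqrt k\,T^ku\}_{k\geq1}$ is a frame for $\K$.
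\end{lemma}

\begin{proof}
The products of the weights telescope, so
\[
\sqrt k\,T^ku=\sum_{m\in\Lambda,\ m>k}
\Bigl(\frac km\Bigr)^{1/2}\Bigl(1-\frac km\Bigr)^{1/4}e_{m-k}.
\]
Call the terms of this sum $v_{k,0},v_{k,1},\dots$, in order of
increasing $m$. Thus $v_{k,d}$ is the term with
$100^{-d-1}\leq k/m<100^{-d}$. Fix a unit vector $x=\sum_ix_ie_i$ and
set
\[
s_d=\Bigl(\sum_{k\geq1}|\langle x,v_{k,d}\rangle|^2\Bigr)^{1/2}.
\]
We show that $s_0$ dominates the sum of the other $s_d$.

Collecting the terms $v_{k,0}$ according to the index $i=m-k$ gives
\[
s_0^2=\sum_{i\geq1}w_i|x_i|^2,\qquad
w_i=\sum_{m\in\Lambda,\ i/m\leq0.99}
\Bigl(1-\frac im\Bigr)\Bigl(\frac im\Bigr)^{1/2}.
\]
Here $w_i\leq1+10^{-1}+10^{-2}+\cdots=10/9$. The least $m\in\Lambda$
with $m\geq2i$ satisfies $1/200<i/m\leq1/2$, and its term alone gives
$w_i\geq1/(2\sqrt{200})>1/36$. Therefore $1/6\leq s_0\leq10/9$.

Now fix $d\geq1$. The index $m-k$ of $v_{k,d}$ lies in the interval
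$(0.99m,m)$. These intervals are disjoint for different $m\in\Lambda$,
so the index determines $m$, and hence $k$. The vectors $v_{k,d}$,
$k\geq1$, are therefore mutually orthogonal. Their norms are at most
$10^{-d}$, so $s_d\leq10^{-d}$ by Bessel's inequality.

Thus $\sum_{d\geq1}s_d\leq1/9$, and the triangle inequality in $\ell^2$
yields
\[
\frac1{18}=\frac16-\frac19\leq
\Bigl(\sum_{k\geq1}|\langle x,\sqrt k\,T^ku\rangle|^2\Bigr)^{1/2}
\leq\frac{10}9+\frac19. \qedhere
\]
\end{proof}

A second variable supplies the factor $\sqrt k$. For $n>1$, make $\K$ a
module by means of the $n$-tuple $\T=(T,T,0,\dots,0)$, and put
$\xi=Tu$. The equation $\alpha_1+\alpha_2+1=k$ has exactly $k$
solutions in $\Zp^2$, so
\begin{equation}\label{eq:count}
\sum_{\alpha\in\Zp^n}|\langle x,\T^\alpha\xi\rangle|^2
=\sum_{k\geq1}k\,|\langle x,T^ku\rangle|^2,\qquad x\in\K.
\end{equation}
By Lemma~\ref{lem:frame}, $\xi$ is a frame vector for $\T$.

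Part (i) of the next theorem already answers the Douglas--Foias problem.
Part (ii) is the perturbation of Dan, Guo, and Li, and its proof is
essentially theirs. We include it in order to recover all of
\cite[Theorem~2.10]{DGL26}.

\begin{theorem}\label{thm:main}
Let $n>1$.
\begin{itemize}
\item[(i)] There are submodules
$M_0\subsetneq M_1\subsetneq M_2\subsetneq\cdots$ of $H^2(\D^n)$ whose
quotient modules are all similar to $\K$, and hence to one another.
For every $r$, one has $0\in\sigma_p(M_r^\perp)\setminus\mathcal Z(M_r)$.

\item[(ii)] Let $M$ be any submodule of $H^2(\D^n)$ and let
$\lambda\in\sigma_p(M^\perp)\setminus\mathcal Z(M)$. Then
$\lambda\in\D^n$. If $\varphi\in M^\perp$ is a joint eigenvector for
$\lambda$, scaled so that $\varphi(\lambda)\neq-1$, then
\[
N=\Bigl\{f-\frac{f(\lambda)}{1+\varphi(\lambda)}\,\varphi:
f\in M\Bigr\}
\]
is a submodule different from $M$, and $N^\perp$ is similar to
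$M^\perp$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Since $\xi$ is a frame vector, the operator
$x\mapsto\sum_\alpha\langle x,\T^\alpha\xi\rangle z^\alpha$ from $\K$ to
$H^2(\D^n)$ is bounded and bounded below. Its adjoint $A$ is therefore
surjective. It satisfies $Az^\alpha=\T^\alpha\xi$, so it is a module
map. As $T$ is surjective and commutes with $\T$, every $T^rA$ is a
surjective module map as well. Put
\[
M_r=\ker(T^rA)=A^{-1}(\ker T^r),\qquad r\geq0.
\]
By \eqref{eq:iso}, $M_r^\perp$ is similar to $\K$. The spaces $\ker T^r$
increase strictly and $A$ is surjective, so the $M_r$ increase strictly.

Every entry of $\T$ annihilates $e_1$, so $0\in\sigma_p(M_r^\perp)$ by
similarity. Finally, choose $g\in H^2(\D^n)$ with $TAg=A1$. Then
$1-z_1g$ belongs to $M_0\subseteq M_r$ and equals $1$ at the origin.
Hence $0\notin\mathcal Z(M_r)$.

(ii) Let $\varphi\neq0$ be a joint eigenvector for $\lambda$. If
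$|\lambda_j|\geq1$, then
$\|P_{M^\perp}(z_j\varphi)\|\geq\|z_j\varphi\|$. This forces
$z_j\varphi=\lambda_j\varphi$, which is impossible. So $\lambda\in\D^n$.

When $\varphi(\lambda)\neq-1$, the operator $Wf=f+f(\lambda)\varphi$ on
$H^2(\D^n)$ has inverse
$f\mapsto f-f(\lambda)(1+\varphi(\lambda))^{-1}\varphi$. Hence
\[
Bf=P_{M^\perp}Wf=P_{M^\perp}f+f(\lambda)\varphi
\]
defines a surjection onto $M^\perp$ with kernel $W^{-1}M=N$. It is a
module map, because $P_{M^\perp}$ is one and
$S_j\varphi=\lambda_j\varphi$. By \eqref{eq:iso}, $N$ is a submodule and
$N^\perp$ is similar to $M^\perp$. If $f\in M$ and $f(\lambda)\neq0$,
then $Bf=f(\lambda)\varphi\neq0$. Thus $N\neq M$.
\end{proof}

The normalization of $\varphi$ in \cite{DGL26} gives
$|\varphi(\lambda)|<1$, so (ii) covers every $N$ constructed there.
The lemma also gives the Bergman space phenomenon on which their proof
was based.

\begin{example}\label{ex:Bergman}
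The functions $\sqrt{k+1}\,z^k$, $k\geq0$, form an orthonormal basis of
$L^2_a(\D)$. By Lemma~\ref{lem:frame}, $z^k\mapsto T^k\xi$ extends to a
bounded surjection $A:L^2_a(\D)\to\K$ with $AM_z=TA$. As above,
$L=\ker A$ and $L'=\ker TA$ are invariant subspaces with similar
quotients, $\dim(L'/L)=1$, and $L$ contains a function that does not
vanish at $0$. The functions in $L$ that do vanish at $0$ are exactly
those in $zL'$. Consequently,
\[
\dim(L\ominus zL)=\dim(L/zL')+\dim(zL'/zL)=2.
\]
\end{example}

\section{Non-similarity of frame vectors}

We keep the tuple $\T=(T,T,0,\dots,0)$ and the vector $\xi=Tu$ of
Section~2. The result on frames follows directly from
Lemma~\ref{lem:frame}, with no use of quotient modules.

\begin{theorem}\label{thm:frames}
For every $n>1$, the vectors $\xi,T\xi,T^2\xi,\dots$ are frame vectors
for $\T$, and no two of them are similar.
\end{theorem}

\begin{proof}
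By \eqref{eq:count} and Lemma~\ref{lem:frame}, $\xi$ is a frame vector.
So is $T^r\xi$, because
$\langle x,\T^\alpha T^r\xi\rangle=\langle T^{*r}x,\T^\alpha\xi\rangle$
and $T^{*r}$ is bounded below. Suppose that a bounded operator $X$
commutes with $\T$ and that $XT^r\xi=T^s\xi$ with $r<s$. Then $X$ agrees
with $T^{s-r}$ on the frame $\{\T^\alpha T^r\xi\}$, whose span is dense.
Hence $X=T^{s-r}$, which annihilates $e_1$ and is not invertible.
\end{proof}

In the terminology of \cite{BHKLL26}, the frame representation
$\alpha\mapsto\T^\alpha$ of $\Zp^n$ is not central. The introduction of
\cite{Che26} quotes from \cite{BHKLL26} the assertion that every frame
representation of $\Zp^n$ is central. Theorem~\ref{thm:frames}, like
\cite[Theorem~3.8]{DGL26} before it, shows that this fails for $n>1$.

\end{document}
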